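\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\wX}{\widetilde{X}}
\newcommand{\wY}{\widetilde{Y}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

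\title[Normal varieties that are topological manifolds]
{Depth and local cohomology of normal varieties that are topological manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mumford showed that a normal complex surface which is a topological
manifold is smooth, and Brieskorn showed that this fails in higher
dimensions. We ask whether such a variety must at least be
Cohen--Macaulay, and show that its depth is subject to no restriction
beyond normality. For every $n\geq 3$ and $2\leq\delta\leq n$ there is
a normal $n$-dimensional variety which is a topological manifold and
has a point of depth $\delta$. More precisely, the local cohomology
modules $H^2_x,\dots,H^{n-1}_x$ can be any finite length modules over
a regular local ring of dimension $n-2$. The examples are total spaces
of families of surface singularities with integer homology sphere
link, made from cuspidal curves with orbifold points. They are singular
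in codimension two, and we do not settle the case of isolated
singularities.
\end{abstract}
\maketitle

\section{Introduction}

A complex variety is locally a cone over its link, and a basic problem
about links is how much of the local ring they determine. The extreme
case is a variety which is a topological manifold. Mumford
\cite{Mumford} proved that a normal surface with this property is
smooth. Brieskorn \cite{Brieskorn} then found singular hypersurfaces
with the property in all higher dimensions, and Hamm \cite{Hamm} found
complete intersections. Further examples come from the double
suspension theorem of Edwards and Cannon \cite{Edwards,Cannon}, which
shows that $Y\times\C$ is a manifold whenever $Y$ is a surface
singularity whose link is an integer homology sphere. This applies to
the complete intersections of Neumann and Wahl \cite{NW}, and to the
singularities of Luengo-Velasco, Melle-Hern\'andez and N\'emethi
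\cite{LMN}, which need not be complete intersections. We refer to
\cite{Kollar} for the general problem, and to \cite{CKSW} for recent
work on singularities that topology does not detect.

All the examples just listed are Cohen--Macaulay, so one may ask whether
this much of Mumford's theorem survives:
\begin{quote}
Is a normal complex variety which is a topological manifold
Cohen--Macaulay? If not, how small can its depth be?
\end{quote}
We have not found the question printed in this form, but there are
reasons to expect a restriction. The depth of a Stanley--Reisner ring
is a topological invariant by a theorem of Munkres \cite{Munkres}.
Local cohomological dimension is topological by the work of Ogus
\cite{Ogus}. For isolated Du Bois singularities the answer is yes,
because their local cohomology below the top degree is a Hodge piece of
the cohomology of the link, see \cite{Steenbrink}. In the other
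direction Evans and Griffith \cite{EG} constructed normal domains with
prescribed local cohomology, but with no control of the topology.

A first counterexample can be assembled from known results. Consider
the homology sphere with splice diagram
$$
\xymatrix@R=8pt@C=34pt{
\circ\ar@{-}[dr]^(.65){2}&&\\
&\circ\ar@{-}[r]^(.35){13}&\circ\\
\circ\ar@{-}[ur]_(.65){3}&&}
$$
It is the link of $x^2+y^3+z^{13}=0$, which has geometric genus $2$,
while a generic analytic structure has geometric genus $1$ by Laufer
\cite{Laufer}. By Wahl \cite{Wahl}, a one parameter family of
resolutions in which the genus jumps does not blow down to a
deformation of the special singularity. The blown down threefold is
then not Cohen--Macaulay, and it is a manifold by double suspension.
Products of such threefolds only reach depth $2n/3$ in dimension $n$.

The purpose of this article is to answer the question completely. We
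show in Theorem \ref{main} that for any coherent sheaf $\cF$ on a
smooth germ of dimension $n-2\geq1$ there is a normal $n$-dimensional
variety $X$, which is a topological manifold, with
\begin{align*}
H^i_x(\cO_X)\cong H^{i-2}_x(\cF)\qquad\text{for all } i<n.
\end{align*}
In particular the depth can be $2$ in every dimension. The idea is to
realize $\cF$ as the first cohomology of a family of line bundles on a
cuspidal rational curve. Such a curve has a large Jacobian although it
is topologically a sphere, a fact which Eisenbud and Harris \cite{EH}
introduced into Brill--Noether theory. This is done in Section
\ref{cuspidal}. The cone over the curve sees all powers of the line
bundle, and in Section \ref{orbifold} we add orbifold points so that
only one power contributes. Section \ref{family} makes the cone normal
by a perturbation of high order, in the manner of Yomdin \cite{Yomdin}.
Section \ref{link} determines the topology and Section \ref{localcoh}
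the local cohomology. In Section \ref{given} we draw the consequences
and say what remains open.

\section{Cuspidal Curves}\label{cuspidal}

All varieties are over $\C$. Fix integers $q,r\geq2$, put
\begin{align*}
g=qr,\qquad d=g-1+r-q,
\end{align*}
and fix distinct real numbers $p_1,\dots,p_g$. Let $z$ be the
coordinate on $\PP^1$. Let $C$ be the curve with the same points as
$\PP^1$ whose regular functions are the regular functions $f$ with
$f'(p_j)=0$ for all $j$. It is an integral projective curve of
arithmetic genus $g$, it has an ordinary cusp at each $p_j$, and it is
homeomorphic to $S^2$.

\begin{defn}
For $e\in\Z$ and $c\in\C^g$, let $M(e,c)$ be the subsheaf of
$\cO_{\PP^1}(e\infty)$ given by the conditions $f'(p_j)=c_jf(p_j)$,
$j=1,\dots,g$.
\end{defn}

This is a line bundle of degree $e$ on $C$, generated at $p_j$ by
$1+c_j(z-p_j)$. Multiplication of functions gives
$M(e,c)\otimes M(e',c')=M(e+e',c+c')$. We have $\cO_C(\infty)=M(1,0)$,
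and for $P\in\C-\{p_1,\dots,p_g\}$ multiplication by $z-P$ gives
\begin{align}\label{abel}
\cO_C(P)\cong M(1,[P]),\qquad\text{where }
[P]=\Big(\frac1{p_1-P},\dots,\frac1{p_g-P}\Big).
\end{align}
For $e\geq0$ the groups $H^0$ and $H^1$ of $M(e,c)$ are the kernel and
cokernel of
\begin{align*}
\Phi_{e,c}\colon\C[z]_{\leq e}\to\C^g,\qquad
f\mapsto\big(f'(p_j)-c_jf(p_j)\big)_j .
\end{align*}
If $B$ is an affine variety and $c\colon B\to\C^g$ is a morphism, the
same definition gives a line bundle $M(e,c)$ on $C\times B$. For
$e\geq0$ its first cohomology is the cokernel of $\Phi_{e,c}$, seen as
a matrix over $\cO(B)$.

We call a line bundle on $C$ \emph{balanced} if at least one of $H^0$
and $H^1$ vanishes.

\begin{lemma}\label{balanced}
For each $e$, the $c$ for which $M(e,c)$ is balanced form a non-empty
Zariski open subset of $\C^g$.
\end{lemma}

\begin{proof}
For $e<0$ there are no sections. For $e\geq0$ we need $\Phi_{e,c}$ to
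have maximal rank, which is an open condition. Divide the $j$'th row by
$-c_j$ and let all $c_j$ tend to infinity. The limit is evaluation at
$p_1,\dots,p_g$, which has maximal rank.
\end{proof}

Let $G$ be the Grassmannian of $r$-dimensional subspaces of
$\C[z]_{\leq d}$. Its dimension is $r(d+1-r)=g(r-1)$. Let
$\Omega_j\subset G$ consist of the $V$ on which
$f\mapsto(f(p_j),f'(p_j))$ has rank at most one. This is a Schubert
variety of codimension $r-1$ for the flag given by order of vanishing
at $p_j$. The intersection number of $\Omega_1,\dots,\Omega_g$ is
Castelnuovo's number, which counts the standard Young tableaux on a
$q\times r$ rectangle and so is positive, see \cite{EH}. We also need
the following theorem of Mukhin, Tarasov and Varchenko \cite{MTV}.

\begin{thm}\label{mtv}
Consider Schubert varieties in $G$ for the flags given by order of
vanishing at distinct real points. If their codimensions add up to
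$\dim G$, then they intersect transversally.
\end{thm}

\begin{prop}\label{petri}
There are a point $c^0\in\C^g$, a Zariski neighborhood $U$ of $c^0$,
and an \'etale morphism $\Psi\colon U\to\Mat_{q\times r}(\C)$ with
$\Psi(c^0)=0$, such that the matrices $\Psi$ and $\Phi_{d,c}$ have
isomorphic cokernels over $\cO_U$.
\end{prop}

\begin{proof}
Choose $V\in\bigcap_j\Omega_j$. The Wronskian of $V$ has degree at most
$g(r-1)$ and vanishes to order at least $r-1$ at each $p_j$, so these
orders are exactly $r-1$. If all of $V$ vanished at $p_j$ the order
would be at least $r$. Hence some $f\in V$ has $f(p_j)\neq0$, and there
is a unique $c^0$ with $V\subset\ker\Phi_{d,c^0}$. Every
$r$-dimensional subspace of this kernel lies in $\bigcap_j\Omega_j$,
which is finite. So the kernel is $V$, and the cokernel has dimension
$g-(d+1-r)=q$.

Row and column operations near $c^0$ split off an identity block from
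$\Phi_{d,c}$ and leave a $q\times r$ matrix $\Psi$ which vanishes at
$c^0$. Its differential at $c^0$ is the map
\begin{align*}
\C^g\to\Hom(V,\coker\Phi_{d,c^0}),\qquad
\xi\mapsto\Big(f\mapsto-\big(\xi_jf(p_j)\big)_j\Big).
\end{align*}
Both sides have dimension $qr$, so it is enough to show that this is
injective. If $\xi$ is in the kernel, there is a linear map
$\varphi\colon V\to\C[z]_{\leq d}$ with
$\Phi_{d,c^0}(\varphi f)=(\xi_jf(p_j))_j$. Over
$\C[\varepsilon]/(\varepsilon^2)$ the elements $f+\varepsilon\varphi f$
are then killed by $\Phi_{d,c^0+\varepsilon\xi}$. So they define a
tangent vector to $G$ at $V$ which is tangent to every $\Omega_j$. By
Theorem \ref{mtv} this vector is zero, that is $\varphi(V)\subset V$.
It follows that $\xi_jf(p_j)=0$ for all $f\in V$, and hence $\xi=0$.
\end{proof}

From now on $B$ is a smooth connected affine variety of dimension
$m\geq1$, $o\in B$ is a point, and $\cF$ is a coherent sheaf on $B$,
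which we identify with its module of sections.

\begin{cor}\label{realize}
For suitable $q$ and $r$, and after replacing $B$ by an \'etale
neighborhood of $o$, there is a morphism $c\colon B\to\C^g$ such that
$H^1(C\times B,M(d,c))$ is the direct sum of $\cF$ and a free module.
\end{cor}

\begin{proof}
Near $o$ the sheaf $\cF$ is the cokernel of a matrix $F$ with $F(o)=0$.
Adding rows and columns of zeros only adds a free summand to the
cokernel, so we may assume that $F$ has size $q\times r$ with
$q,r\geq2$. Now replace $B$ by an affine neighborhood of $(o,c^0)$ in
the fiber product of $F$ and $\Psi$.
\end{proof}

\section{Orbifold Points}\label{orbifold}

For the link of a cone over $C$ to be a homology sphere, the
polarization must have the smallest possible degree. So $M(d,c)$ has to
occur as a power of the polarization, and we need to control all the
other powers. We do this by giving $C$ an orbifold structure at $g$
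general points. Their orders will be $2$ and the Fermat numbers:
\begin{align*}
\alpha_1=2,\qquad\alpha_i=2^{2^{i-2}}+1\quad\text{for }i=2,\dots,g.
\end{align*}
We only use that the $\alpha_i$ are pairwise coprime, that one of them
is even, and that each $\alpha_i-1$ is a power of $2$. Let
$A=\prod_i\alpha_i$, and choose integers $\beta_0$ and
$0<\beta_i<\alpha_i$ with $\beta_0+\sum_i\beta_i/\alpha_i=1/A$. For
distinct points $P_1,\dots,P_g\in\C-\{p_1,\dots,p_g\}$ define the
$\Q$-divisor
\begin{align*}
D=\beta_0\infty+\sum_{i=1}^g\frac{\beta_i}{\alpha_i}P_i
\end{align*}
of degree $1/A$. Finally put
$a=A\big(d+\sum_i(1-1/\alpha_i)\big)$.

\begin{lemma}\label{arith}
We have $\deg\fl{aD}=d$. If $k>0$ and $k\neq a$, then all the numbers
\begin{align*}
\gamma_{ik}=\Big\lfloor\frac{k\beta_i}{\alpha_i}\Big\rfloor
-\frac ka\Big\lfloor\frac{a\beta_i}{\alpha_i}\Big\rfloor,
\qquad i=1,\dots,g,
\end{align*}
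are different from zero.
\end{lemma}

\begin{proof}
Modulo $\alpha_i$ we have $a\equiv-A/\alpha_i$ and
$\beta_iA/\alpha_i\equiv1$, so $a\beta_i\equiv-1$. Hence the fractional
part of $a\beta_i/\alpha_i$ is $1-1/\alpha_i$, which gives the first
statement. Taking $i=1$ we also see that $a$ is odd.

Let $\rho\in\{0,\dots,\alpha_i-1\}$ be the residue of $k\beta_i$. Then
$a\alpha_i\gamma_{ik}=k(\alpha_i-1)-a\rho$. If this is zero, then
$k\leq a$. Moreover $a$ divides $k$, since $a$ is odd and $\alpha_i-1$
is a power of $2$. So $k=0$ or $k=a$.
\end{proof}

Let $c\colon B\to\C^g$ be as in Corollary \ref{realize}. On $C\times B$
we define line bundles
\begin{align*}
L=M\Big(0,\frac1a\Big(c-\sum_i\fl{a\beta_i/\alpha_i}[P_i]\Big)\Big),
\qquad M_k=\cO(\fl{kD})\otimes L^k\quad(k\geq0).
\end{align*}
By \eqref{abel} we have
\begin{align}\label{Mk}
M_k\cong M\Big(\deg\fl{kD},\ \frac kac+\sum_i\gamma_{ik}[P_i]\Big),
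\end{align}
and in particular $M_a\cong M(d,c)$. Fix $k_0>a$ such that
$\deg\fl{kD}\geq2g$ for all $k\geq k_0$.

\begin{prop}\label{onepower}
For general $P_1,\dots,P_g$, and after shrinking $B$ around $o$, the
module $\bigoplus_{k\geq0}H^1(C\times B,M_k)$ is the direct sum of
$\cF$ and a free module of finite rank.
\end{prop}

\begin{proof}
The terms with $k\geq k_0$ vanish, the term $k=0$ is free of rank $g$,
and the term $k=a$ is given by Corollary \ref{realize}. Let $k$ be one
of the finitely many other indices. The map
$(P_1,\dots,P_g)\mapsto\sum_i\gamma_{ik}[P_i]$ has Jacobian matrix
$\big(\gamma_{ik}(p_j-P_i)^{-2}\big)$. The functions $(p_j-z)^{-2}$ are
linearly independent and the $\gamma_{ik}$ are non-zero, so the
Jacobian is generically invertible and the map is dominant. By
\eqref{Mk} and Lemma \ref{balanced} we can therefore choose the $P_i$
so that all these $M_k$ are balanced on $C\times\{o\}$. By cohomology
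and base change their first cohomology is then free near $o$.
\end{proof}

\section{The Family of Surface Singularities}\label{family}

The Seifert line bundle over $C\times B$ defined by the $M_k$ is not
normal, since it is singular along the fibers over the cusps. We will
perturb it inside the corresponding bundle over a smoothing of $C$.

\begin{lemma}\label{smoothing}
There are a smooth affine curve $S$, a function $s$ on $S$ with a
single simple zero, and a flat projective family $\cC\to S$ with fiber
$C$ over $s=0$ and all other fibers smooth and connected, such that:
\begin{enumerate}
\item $\cC$ is smooth, and at each cusp of $C$ it has analytic
coordinates $x,y$ with $s=y^2-x^3$;
\item there are disjoint sections through $\infty,P_1,\dots,P_g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $C$ in a projective space $\PP$ so that $H^1(\cO_C(1))=0$. The
Euler sequence gives $H^1(T_\PP|_C)=0$. From the exact sequence
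$T_\PP|_C\to N_{C/\PP}\to T^1_C\to0$ we get that $H^1(N_{C/\PP})=0$ and
that $H^0(N_{C/\PP})\to H^0(T^1_C)$ is onto. As $C$ is a local complete
intersection, the Hilbert scheme is smooth at $C$. Take a smooth curve
in it whose tangent vector generates $T^1_C$ at every cusp. The total
space is then smooth along $C$, and at each cusp $s$ has a critical
point of type $A_2$, which gives the coordinates. Sections through
smooth points exist after an \'etale base change. The remaining
conditions hold after shrinking $S$.
\end{proof}

\begin{lemma}\label{extend}
After shrinking $B$ there are a connected affine variety $T$, \'etale
over $S\times B$, in which $\{s=0\}$ maps isomorphically to $B$, and a
line bundle $\cL$ on $\cC_T=\cC\times_ST$ which restricts to $L$ on
$C\times B$.
\end{lemma}

\begin{proof}
The Picard scheme $\Pic_{\cC/S}$ exists, is smooth over $S$ of relative
dimension $g$, and carries a universal bundle \cite[Chapter 8]{BLR}.
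Let $\lambda\colon B\to\Pic_{\cC/S}$ be the morphism given by $L$. A
neighborhood of $\lambda(o)$ has an \'etale morphism to $S\times\C^g$
over $S$. Call its second component $v$, and pull the morphism back
along $\mathrm{id}_S\times(v\circ\lambda)$. The result is \'etale over
$S\times B$, it maps to $\Pic_{\cC/S}$, and $\lambda$ identifies a
neighborhood of $o$ with an open subset of $\{s=0\}$. Remove the rest
of $\{s=0\}$, pull back the universal bundle, and shrink.
\end{proof}

Extend $D$ to a $\Q$-divisor $\cD$ on $\cC_T$ by means of the sections,
and put
\begin{align*}
\cM_k=\cO(\fl{k\cD})\otimes\cL^k,\qquad
W=\Spec_{\cC_T}\bigoplus_{k\geq0}\cM_k,\qquad
R=\bigoplus_{k\geq0}H^0(\cC_T,\cM_k).
\end{align*}
This is the construction of Pinkham and Demazure
\cite{Pinkham,Demazure}, carried out over $T$. We have
$\cM_{k+A}=\cM_k\otimes\cM_A$, and $\cM_A$ is ample because it has
degree one on every fiber. Hence $R$ is finitely generated and
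$W\to\Spec R$ is proper. This morphism contracts the zero section
$Z\cong\cC_T$ onto $T$ and is an isomorphism elsewhere.

Choose $N\geq k_0$ prime to $6$. A polynomial of degree at most $2g$
can have arbitrary values and first derivatives at the $p_j$. So the
restriction of $M_N$ to $C\times\{o\}$ has a section which vanishes at
no cusp. It extends to a section $\sigma$ of $\cM_N$, since $H^1$
vanishes on all fibers. Shrinking $T$ and $B$, we may assume that
$\sigma$ vanishes at no point $(p_j,b)$ with $b\in B$. We view $\sigma$
as a function on $W$, homogeneous of degree $N$.

\begin{defn}
Let $\wX\subset W$ be the hypersurface $s=\sigma$, and let
$E=\wX\cap Z$ with its reduced structure, so that $E=C\times B$.
\end{defn}

\begin{lemma}\label{local}
Near each point $(P,b)$ of $E$, the pair $(\wX,E)$ is analytically
isomorphic over $B$ to the product of $B$ with one of the following:
\begin{enumerate}
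\item a smooth surface and a smooth curve in it, if $P$ is neither a
cusp nor one of the $P_i$;
\item a cyclic quotient singularity of order $\alpha_i$ and the image
of a coordinate axis, if $P=P_i$;
\item the surface $y^2=x^3+t^N$ and the curve $t=0$, if $P$ is a cusp.
\end{enumerate}
\end{lemma}

\begin{proof}
If $P$ is a smooth point, take coordinates $(u,s,b)$ on $\cC_T$, with
$u=0$ the chosen section if $P=P_i$. Locally $W$ is the product of the
$(s,b)$-space with a surface $Q$. In the first case $Q=\C^2$, and in
the second $Q$ is the toric surface with monomials $u^lt^k$, where
$k\geq0$ and $l\geq-k\beta_i/\alpha_i$. As $\sigma$ vanishes on $Z$, so
does $\partial\sigma/\partial s$. By the implicit function theorem the
equation $s=\sigma$ can be solved for $s$, and $\wX$ is a graph over
$Q\times B$.

At a cusp $W$ has coordinates $(x,y,t,b)$, where $t$ is the fiber
coordinate, and $\sigma$ is a unit times $t^N$. We absorb an $N$'th
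root of this unit in $t$.
\end{proof}

Let $X_1\subset\Spec R$ be defined by $s=\sigma$. The morphism
$\wX\to X_1$ is proper, it maps $E$ onto a copy of $B$ by the
projection, and it is an isomorphism elsewhere. By Lemma \ref{local},
the subvariety $B$ has an open neighborhood in $X_1$ whose preimage is
connected, normal, and smooth outside $E$.

\begin{defn}
Let $\pi$ be the Stein factorization of $\wX\to X_1$ over this
neighborhood, and let $X$ be its target.
\end{defn}

So $X$ is a normal variety of dimension $n=m+2$ with a morphism to $B$.
This morphism has a section with image $\pi(E)$, which we identify with
$B$, and $X-B$ is smooth.

\begin{prop}\label{R1}
The sheaf $R^1\pi_*\cO_{\wX}$ is supported on $B$. As a module over
$\cO(B)$ it is the direct sum of $\cF$ and a free module of finite
rank.
\end{prop}

\begin{proof}
The first statement is clear. Since $X_1$ is affine, the module in
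question is $H^1(\wX,\cO_{\wX})$. We have
$H^i(W,\cO_W)=\bigoplus_kH^i(\cC_T,\cM_k)$, which is zero for $i=2$.
Hence $H^1(\wX,\cO_{\wX})$ is the cokernel of $s-\sigma$ on
$H^1(W,\cO_W)$. Now $\sigma$ raises degrees by $N$, and
$H^1(\cC_T,\cM_k)=0$ for $k\geq N$, so $\sigma$ acts as zero. The
cokernel of $s$ is $\bigoplus_kH^1(C\times B,M_k)$, and Proposition
\ref{onepower} applies.
\end{proof}

\section{The Link and the Double Suspension}\label{link}

Fix $b\in B$, and let $\wY$ be the fiber of $\wX$ over $b$. It is a
normal surface near the curve $C=C\times\{b\}$. Contracting $C$ gives a
normal surface singularity $(Y,0)$, and we let $\Sigma$ be its link.

\begin{prop}\label{zhs}
$\Sigma$ is an integer homology sphere.
\end{prop}

\begin{proof}
Pull $W$ back to the normalization $\PP^1$ of $C$, and let $\Sigma'$ be
the associated Seifert circle bundle. Its singular fibers have orders
$\alpha_1,\dots,\alpha_g$ and its Euler number is $-1/A$. So
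$H_1(\Sigma')$ has order $\alpha_1\cdots\alpha_g/A=1$.

The manifold $\Sigma$ is the boundary of a regular neighborhood of $C$
in $\wY$. Away from the cusps $\wY$ is tangent to $\{s=0\}$ along $C$
in every orbifold chart, because $N\geq2$. So the orbifold normal
bundle of $C$ is the restriction of $W$, and $\Sigma$ and $\Sigma'$
agree over the complement of small discs around the cusps.

Over such a disc $\Sigma'$ is a solid torus, and its meridian discs are
the level sets of $t$ on $|t|=\varepsilon$. The corresponding piece $K$
of $\Sigma$ is the part of $y^2-x^3=t^N$ where $|t|=\varepsilon$. It is
fibered by $t$ over a circle. The fiber is the Milnor fiber of the
cusp, and the monodromy is $h^N$, where $h$ is the monodromy of the
cusp. The eigenvalues of $h$ on first homology are the two primitive
sixth roots of unity \cite{Milnor}. Since $N$ is prime to $6$ the same
holds for $h^N$, and so $\det(h^N-1)=1$. By the Wang sequence $K$ has
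the homology of a circle, and the kernel of
$H_1(\partial K)\to H_1(K)$ is generated by a level curve of $t$.

Thus $\Sigma$ is obtained from $\Sigma'$ by replacing $g$ solid tori
with homology solid tori in which the same boundary curves are null
homologous. By the Mayer--Vietoris sequence this does not change the
homology.
\end{proof}

Although we do not need it, the gluing also gives the splice diagram of
$\Sigma$ in the sense of \cite{EN}. There is one outer node for each
cusp:
$$
\xymatrix@R=7pt@C=36pt{
&&&&\circ\\
\circ&&&\circ\ar@{-}[ur]^(.4){2}\ar@{-}[r]_(.4){3}&\circ\\
\vdots&\circ\ar@{-}[ul]_(.4){\alpha_1}\ar@{-}[dl]^(.4){\alpha_g}
\ar@{-}[urr]^(.2){1}^(.75){N+6A}\ar@{-}[drr]_(.2){1}_(.75){N+6A}
&&\vdots&\\
\circ&&&\circ\ar@{-}[r]^(.4){2}\ar@{-}[dr]_(.4){3}&\circ\\
&&&&\circ}
$$

The double suspension theorem \cite{Cannon} says that the double
suspension of any integer homology $3$-sphere is homeomorphic to $S^5$.
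In particular the product of $\R$ with the open cone on $\Sigma$ is a
topological manifold.

\begin{prop}\label{manifold}
$X$ is a topological manifold.
\end{prop}

\begin{proof}
We only have to consider a point $b\in B$. Choose real coordinates on
$B$ at $b$. By Lemma \ref{local} and a partition of unity, the
coordinate vector fields lift to a neighborhood of $C\times\{b\}$ in
$\wX$. We can take the lifts to be the product vector fields near the
finitely many singular points of $\wY$ on $C$, and to be smooth and
tangent to $E$ elsewhere.

As $C$ is compact, integrating the lifts one after the other gives a
homeomorphism from $\wY'\times B'$ onto an open subset of $\wX$. Here
$B'$ is a small ball around $b$ and $\wY'$ is an open regular
neighborhood of $C$ in $\wY$. The homeomorphism lies over $B'$, and it
takes each $C\times\{b'\}$ onto $\pi^{-1}(b')$. Since $\pi$ is proper,
$X$ has the quotient topology. So $b$ has a neighborhood in $X$
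homeomorphic to $(\wY'/C)\times B'$. This is the product of $\R^{2m}$
with the open cone on $\Sigma$. It is a manifold by Proposition
\ref{zhs}, because $m\geq1$.
\end{proof}

\section{Local Cohomology of the Total Space}\label{localcoh}

We keep the point $b$ and the notation of the last section. The variety
$\wX$ does not have rational singularities, so we prove the vanishing
we need by reduction to the surface $\wY$.

\begin{lemma}\label{vanishing}
$H^i_C(\cO_{\wX})=0$ for $i<n$.
\end{lemma}

\begin{proof}
We first show that $H^i_C(\cO_{\wY})=0$ for $i<2$. Take $Y$ affine and
smooth outside $0$, and replace $\wY$ by the preimage of $Y$. Let
$Y'\to\wY$ be a resolution which is an isomorphism over $Y-0$, and let
$C'\subset Y'$ be the preimage of $0$. Both maps in
\begin{align*}
H^1(\wY,\cO)\to H^1(Y',\cO)\to H^1(Y-0,\cO)
\end{align*}
are injective. For the first this follows from the Leray spectral
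sequence and the normality of $\wY$. For the second it follows from
$H^1_{C'}(\cO_{Y'})=0$, which is the dual form of the
Grauert--Riemenschneider theorem, see \cite{HO}. We also have
$H^0(\wY,\cO)=H^0(Y-0,\cO)$, since $Y$ is normal. The long exact
sequence of local cohomology now gives the claim.

Let $b_1,\dots,b_m$ be local parameters on $B$ at $b$, and let
$\cO_j=\cO_{\wX}/(b_{j+1},\dots,b_m)$. By Lemma \ref{local} the
sequence
\begin{align*}
0\to\cO_j\xrightarrow{\ b_j\ }\cO_j\to\cO_{j-1}\to0
\end{align*}
is exact near $C$. Assume that $H^i_C(\cO_{j-1})=0$ for $i<j+1$. Then
$b_j$ is injective on $H^i_C(\cO_j)$ for $i<j+2$. But every element of
this module is killed by a power of $b_j$, so the module is zero. The
lemma follows by induction on $j$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $B$ be a smooth complex variety of dimension $n-2\geq1$, let
$o\in B$, and let $\cF$ be any coherent sheaf on $B$. After replacing
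$B$ by an \'etale neighborhood of $o$, there are a normal variety $X$
of dimension $n$ and a morphism $X\to B$ with a section $B\subset X$,
such that:
\begin{enumerate}
\item $X$ is a topological manifold, and $X-B$ is smooth;
\item for every $b\in B$ and every $i<n$ there is an isomorphism of
$\cO_{B,b}$-modules
\begin{align*}
H^i_b(\cO_X)\cong H^{i-2}_b(\cF).
\end{align*}
\end{enumerate}
\end{thm}

\begin{proof}
Let $X$ be the variety of Section \ref{family}. The first statement
follows from its definition and Proposition \ref{manifold}. The fibers
of $\pi$ have dimension at most one, so there is an exact triangle
\begin{align*}
\cO_X\to R\pi_*\cO_{\wX}\to R^1\pi_*\cO_{\wX}[-1].
\end{align*}
Taking cohomology with support in $b$ we get exact sequences
\begin{align*}
H^{i-1}_C(\cO_{\wX})\to H^{i-2}_b(R^1\pi_*\cO_{\wX})\to
H^i_b(\cO_X)\to H^i_C(\cO_{\wX}).
\end{align*}
For $i<n$ the outer terms vanish by Lemma \ref{vanishing}. On the
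support of $R^1\pi_*\cO_{\wX}$ the point $b$ is cut out by local
parameters of $B$, so the second term can be computed over $\cO_{B,b}$.
A free module has no local cohomology in degrees below $n-2$. Hence by
Proposition \ref{R1} the second term is $H^{i-2}_b(\cF)$.
\end{proof}

\section{Constructing a Singularity with Given Local Cohomology}
\label{given}

We now specialize the sheaf $\cF$. Let $B=\C^{n-2}$ with coordinates
$b_1,\dots,b_{n-2}$, let $o$ be the origin, and let $x\in X$ be the
corresponding point. Passing to an \'etale neighborhood does not change
local cohomology at $o$.

\begin{cor}\label{depth}
For all $n\geq3$ and $2\leq\delta\leq n$ there is a normal variety of
dimension $n$ which is a topological manifold and has a point of depth
$\delta$.
\end{cor}

\begin{proof}
Take $\cF=\cO_B/(b_1,\dots,b_{n-\delta})$, which has depth $\delta-2$
at $o$.
\end{proof}

Normality forces $\delta\geq2$, so every value allowed by algebra
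occurs. Next we obtain a version of the theorem of Evans and Griffith
\cite{EG} for topological manifolds. As in their work, the modules are
placed in the right degrees by taking syzygies.

\begin{cor}
Let $n\geq3$, and let $H_2,\dots,H_{n-1}$ be any $\cO_{B,o}$-modules of
finite length. Then there are a normal variety $X$ of dimension $n$
over $B$ and a point $x$ over $o$, such that $X$ is a topological
manifold, $X-x$ is Cohen--Macaulay, and $H^i_x(\cO_X)\cong H_i$ for
$2\leq i\leq n-1$.
\end{cor}

\begin{proof}
Let $\cF_i$ be the $(i-2)$'th syzygy module of $H_i$ over the
polynomial ring, with $\cF_2=H_2$. In degrees below $n-2$, the local
cohomology of $\cF_i$ at $o$ is $H_i$ in degree $i-2$ and zero
otherwise. Moreover $\cF_i$ is locally free outside $o$. Apply Theorem
\ref{main} to $\cF=\bigoplus_i\cF_i$, with an \'etale neighborhood
which has only one point over $o$.
\end{proof}

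It also follows that these singularities cannot be described as finite
quotients of complete intersections.

\begin{cor}
If $\delta<n$, the variety $X$ of Corollary \ref{depth} admits no
finite surjective morphism from a Cohen--Macaulay variety.
\end{cor}

\begin{proof}
If $f\colon X'\to X$ were such a morphism, the trace would make $\cO_X$
a direct summand of $f_*\cO_{X'}$, because $X$ is normal. Then
$H^\delta_x(\cO_X)$ would vanish.
\end{proof}

The method does not give isolated singularities. Our varieties are
singular along all of $B$, and the transversal link $\Sigma$ is not
simply connected, by Mumford's theorem. To make the singularity
isolated one would have to smooth the transversal surface singularities
over $B-o$ without creating homology in the link. Because of the
weights $1$ at the central node, the splice diagram of $\Sigma$ fails
the semigroup condition of \cite{NW}. So there are no splice type
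equations to perturb, and we do not know whether these surface
singularities are smoothable at all. We therefore leave open whether a
normal isolated singularity whose link is a sphere must be
Cohen--Macaulay.

\end{document}
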